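\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\std}{\ensuremath{\{\rightarrow,\nearrow,\uparrow\}}}
\tikzset{vtx/.style={circle,fill,inner sep=1.4pt},arc/.style={->,>=stealth,thick}}
\newcommand{\drawsnake}[5]{%
  \foreach \xa in {#3} {\fill[#1] (\xa,#2) rectangle ++(1,7);}
  \foreach \xa/\xb/\row in {#4} {\fill[#1!30] (\xa,\row) rectangle (\xb,\row+1);}
  \foreach \xa/\row in {#5} {\fill[#1] (\xa,\row) rectangle ++(1,1);}}

\title{A Short Hardness Proof for Upward Planar Drawings\\ with Three and More Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{upward planar $k$-slope drawing} of a directed graph is a crossing-free straight-line drawing whose edges point upward and have at most $k$ different slopes. Klawitter and Zink proved that the existence of such a drawing is NP-hard to decide, for outerplanar graphs if $k=3$ and for planar graphs if $k\ge 3$. Their result holds with and without a prescribed embedding, except that $k=4$ without an embedding remained open.

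We give a short proof by a reduction from bin packing. For three slopes, our graph is glued together from two pieces with four and six vertices, and the packing can be read off a single horizontal line of any drawing. One further gadget handles every larger $k$, every choice of slopes, and both embedding scenarios. This also settles the case $k=4$.
\end{abstract}

\section{Introduction}

A drawing of a directed graph (digraph) is easier to read if its edges do not cross, all point upward, and run in only a few directions. We are concerned with the complexity of meeting these three demands at once. The digraph may come with an embedding that must be respected (the \emph{fixed embedding scenario}) or without one (the \emph{variable embedding scenario}).

\paragraph{Upward Planarity.}
Without a bound on the number of slopes, the difficulty lies in finding an embedding. Testing upward planarity is NP-complete~\cite{GT01}, but it takes polynomial time for embedded digraphs~\cite{BDLM94} and for outerplanar digraphs~\cite{Pap94}.

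\paragraph{$k$-Slope Drawings.}
With two slopes, embedded digraphs can still be handled in linear time~\cite{KM22}. Klawitter and Zink~\cite{KZ23} showed that this changes with three slopes. Besides giving algorithms for trees and cacti, they proved NP-hardness in both scenarios for upward outerplanar digraphs and $k=3$, and for upward planar digraphs and every fixed $k\ge 3$. The one exception was $k=4$ in the variable embedding scenario. Their result holds for every choice of slopes, and even if some upward planar embedding is known.

Their proof, which draws on constructions of N\"ollenburg and of Kraus, starts from \textsc{Planar Monotone 3-SAT}. It uses variable, edge, and clause gadgets whose parts move horizontally and vertically. One has to inspect eight clause configurations and to bound the vertical play of a frame that is cut open to keep the graph outerplanar. Larger $k$ calls for two more gadgets, an analysis of their embeddings, and a modification for even~$k$. Geis and Zink~\cite{GZ24} refined the satisfiability reduction for $k=3$ so that it produces outerpaths.

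\paragraph{Contribution.}
We reprove all hardness results of Klawitter and Zink and remove the exception for $k=4$; see Table~\ref{tab:overview}. The only result we rely on is the NP-hardness of bin packing with unary numbers.

For three slopes (Section~\ref{sec:three}), each item becomes a square wave, and the bins are the gaps of a comb. All heights are forced, and parts can move only horizontally. Thus the analysis is about disjoint intervals on a line. For more slopes (Section~\ref{sec:more}), we use a pendant edge that, by the pigeonhole principle, must take the first or the last slope. Two such edges per vertex take us from $k-2$ to $k$ slopes, and a variant takes us from three to four. No argument about possible embeddings is needed.

Several ingredients come from~\cite{KZ23}. Our square is their graph $G_\square$, our slider is a smaller substitute for their graph $G_\leftrightarrow$, and the idea of occupying surplus slopes with pendant gadgets is theirs. Encoding numbers as pieces that must be packed into a frame is a standard technique. The closest example we know is due to Evans et al.~\cite{EFK22}, who pack spirals with ladder-shaped cores into a box to prove hardness for rectilinear polygons with given angles.

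\begin{table}[t]
\centering
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{fixed embedding} & \multicolumn{3}{c}{variable embedding}\\
 & $k=3$ & $k=4$ & $k\ge5$ & $k=3$ & $k=4$ & $k\ge5$\\
\midrule
Upward outerplanar & T\ref{thm:three} & ? & ? & T\ref{thm:three} & ? & ?\\
Upward planar & T\ref{thm:three} & T\ref{thm:all} & T\ref{thm:all} & T\ref{thm:three} & T\ref{thm:all}$^*$ & T\ref{thm:all}
\end{tabular}
\caption{The theorems (T) of this paper that prove NP-hardness. The starred case was left open in~\cite{KZ23}.}
\label{tab:overview}
\end{table}

\section{Notation and Terminology}

Digraphs are simple, and $uv$ denotes an edge from its \emph{tail} $u$ to its \emph{head} $v$. An \emph{upward plane} digraph is given together with the embedding of some upward planar drawing, that is, the outer face and the left-to-right orders of the incoming and of the outgoing edges at each vertex. It is \emph{upward outerplane} if all vertices lie on the outer face.

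\paragraph{Slope Sets.}
A set $S$ of $k$ slopes consists of directions $d_1,\dots,d_k$ whose angles with the positive $x$-axis increase and lie in $[0,\pi)$. (As in~\cite{KZ23}, pointing to the right may count as upward.) An \emph{$S$-drawing} is a planar straight-line drawing in which each edge points in one of these directions. An edge with direction $d_i$ has \emph{slope $i$}, and the slopes $1$ and $k$ are \emph{extreme}. A \emph{$k$-slope drawing} is an $S$-drawing for some set $S$ of $k$ slopes.

For $k=3$, we have $d_2=\alpha d_1+\beta d_3$ with $\alpha,\beta>0$. The linear map that sends $\alpha d_1$ to $(1,0)$ and $\beta d_3$ to $(0,1)$ preserves planarity and embeddings. Hence every set of three slopes is equivalent to \std.

\paragraph{Triangles.}
The \emph{triangle} $uvw$ consists of the \emph{short} edges $uv$ and $vw$ and the \emph{long} edge $uw$. Since edges do not overlap and $w-u=(v-u)+(w-v)$, we have the following.

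\begin{observation}\label{obs:basic}
In an $S$-drawing, edges with a common tail have distinct slopes, and so do edges with a common head. The slope of the long edge of a triangle lies strictly between the slopes of its short edges. In particular, it is not extreme.
\end{observation}

\paragraph{Bin Packing.}
An instance $I$ consists of positive integers $a_1,\dots,a_n$, $B$, and $m$, written in unary. A \emph{packing} is a partition of $\{1,\dots,n\}$ into possibly empty sets $A_1,\dots,A_m$ with $\sum_{i\in A_r}a_i\le B$ for all $r$. Deciding whether a packing exists is NP-hard~\cite[Problem SR1]{GJ79}.

We say that an upward plane digraph $H$ \emph{encodes $I$ with $k$ slopes} if both of the following hold.
\begin{itemize}
\item[(E1)] If $I$ has a packing, then for every set $S$ of $k$ slopes, $H$ has an $S$-drawing with the given embedding.
\item[(E2)] If $H$ has a $k$-slope drawing, with any embedding, then $I$ has a packing.
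\end{itemize}
Constructing such an $H$ in polynomial time proves NP-hardness in both scenarios at once, whether the slopes are prescribed or may be chosen.

\section{Outerplanar Digraphs and \texorpdfstring{$k=3$}{k = 3}}\label{sec:three}

In this section, we construct an upward outerplane digraph $G$ that encodes $I$ with three slopes. We work with the slope set \std.

\subsection{Squares and Sliders}

We use two kinds of \emph{cells} and define each by its \emph{standard} drawing; see Figure~\ref{fig:cells}. A \textbf{square} consists of the triangles $spt$ and $sqt$, where
\[ s=(0,0),\quad p=(0,1),\quad q=(1,0),\quad t=(1,1). \]
A \textbf{slider} is a square whose halves have been pulled apart. It consists of the triangles $spt'$ and $s'qt$ and the edges $ss'$ and $t't$, where, for an arbitrary \emph{width} $\ell>1$,
\[ s=(0,0),\quad p=(0,1),\quad t'=(1,1),\quad s'=(\ell-1,0),\quad q=(\ell,0),\quad t=(\ell,1). \]
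Translates of these drawings are also called standard. We call an edge \emph{horizontal}, \emph{diagonal}, or \emph{vertical} according to its standard direction. Every cell has a \emph{left side} $sp$ and a \emph{right side} $qt$. A square also has a \emph{bottom side} $sq$ and a \emph{top side} $pt$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.4]
\begin{scope}
\node[vtx,label=below:$s$] (s) at (0,0) {};
\node[vtx,label=above:$p$] (p) at (0,1) {};
\node[vtx,label=below:$q$] (q) at (1,0) {};
\node[vtx,label=above:$t$] (t) at (1,1) {};
\foreach \ua/\ub in {s/p,p/t,s/q,q/t,s/t} {\draw[arc] (\ua) -- (\ub);}
\end{scope}
\begin{scope}[xshift=2.6cm]
\node[vtx,label=below:$s$] (s) at (0,0) {};
\node[vtx,label=above:$p$] (p) at (0,1) {};
\node[vtx,label=above:$t'$] (tt) at (1,1) {};
\node[vtx,label=below:$s'$] (ss) at (2.6,0) {};
\node[vtx,label=below:$q$] (q) at (3.6,0) {};
\node[vtx,label=above:$t$] (t) at (3.6,1) {};
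\foreach \ua/\ub in {s/p,p/tt,s/tt,ss/q,q/t,ss/t,s/ss,tt/t} {\draw[arc] (\ua) -- (\ub);}
\end{scope}
\end{tikzpicture}
\caption{Standard drawings of a square and of a slider.}
\label{fig:cells}
\end{figure}

\begin{lemma}\label{lem:cell}
Consider a \std-drawing of a cell. If any side of a square, or the left side of a slider, has length $1$ and its standard direction, then the drawing is standard.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:basic}, the long edge of each triangle has direction $\nearrow$, and its short edges have directions $\rightarrow$ and $\uparrow$ in some order. So the short edges are equally long. In a square, $p$ and $q$ are therefore the other two corners of the axis-parallel square with diagonal $st$. The given side determines the size and which corner is which.

In a slider, let $s=(0,0)$ and $p=(0,1)$. Then $t'=(1,1)$. Only the direction $\rightarrow$ is left for $ss'$, so $s'=(\ell-1,0)$ for some $\ell>1$. As $s't$ has direction $\nearrow$, the vertex $t$ lies strictly below the line through $s$ and $t'$. Thus $t't$ has direction $\rightarrow$, and $t=(\ell,1)$. Only the direction $\uparrow$ is left for $qt$, so $q=(\ell,0)$.
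\end{proof}

\subsection{The Frame and the Snakes}

We build $G$ by \emph{gluing} cells, that is, by identifying a right side with a left side or a top side with a bottom side; see Figure~\ref{fig:layout}. \emph{Row $h$} is the strip $h\le y\le h+1$. A \emph{bar} is a vertical stack of squares. The \emph{range} of a part of a drawing is its projection to the $x$-axis. Let
\[ M=4mn \qquad\text{and}\qquad W=2M(B+1). \]

The \textbf{frame} has a \emph{floor} of $m(W+1)+1$ squares, glued side by side in row~$0$. On the floor stand $m+1$ bars, separated by gaps of width $W$. We call these $m$ gaps \emph{bins}. The two outer bars are the \emph{walls} and fill rows $1,\dots,4n$. The others are \emph{posts} and fill rows $1,\dots,2n$.

For each item $i$, there is a \textbf{snake}. It has $2m+Ma_i$ bars, numbered from $1$, each of which fills rows $2i,\dots,2i+2n$. The left wall serves as its bar~$0$. For $j\ge1$, a single cell, \emph{link $j$}, joins the right side of bar $j-1$ to the left side of bar~$j$. It lies in the \emph{high} row $2i+2n$ if $j$ is odd, and in the \emph{low} row $2i$ if $j$ is even. The first $2m$ links are sliders, and the other $Ma_i$ links are squares. The part of the snake from bar $2m$ onward is its \emph{block}.

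\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.19]
\fill[gray] (0,0) rectangle (71,1);
\fill[gray] (0,1) rectangle (1,13);
\fill[gray] (35,1) rectangle (36,7);
\fill[gray] (70,1) rectangle (71,13);
\drawsnake{blue}{2}{3,32,38,41,43,45,47,49}{1/3/8,4/32/2,33/38/8,39/41/2}{42/8,44/2,46/8,48/2}
\drawsnake{orange}{4}{6,9,12,15,17,19,21,23}{1/6/10,7/9/4,10/12/10,13/15/4}{16/10,18/4,20/10,22/4}
\drawsnake{teal}{6}{26,29,52,55,57,59,61,63,65,67}{1/26/12,27/29/6,30/52/12,53/55/6}{56/12,58/6,60/12,62/6,64/12,66/6}
\draw[dashed] (-1,6.5) -- (72,6.5);
\node[left] at (0,8.5) {\scriptsize $1$};
\node[left] at (0,10.5) {\scriptsize $2$};
\node[left] at (0,12.5) {\scriptsize $3$};
\node[below] at (18,0) {\small bin $1$};
\node[below] at (53,0) {\small bin $2$};
\end{tikzpicture}
\caption{A layout for $n=3$, $A_1=\{2\}$, and $A_2=\{1,3\}$, with bins and blocks shortened. Light rectangles are sliders, and everything else consists of squares. The dashed line runs through row $2n$ and meets every bar.}
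\label{fig:layout}
\end{figure}

This completes $G$. It has polynomial size, and each vertex is the tail of at most one edge of each of the three kinds and the head of at most one. Since the cells are glued in a tree-like fashion, $G$ is a cycle with non-crossing chords. We give it the embedding in which this cycle bounds the outer face and the edges at each vertex are ordered by their standard directions.

A \emph{layout} is a drawing of $G$, possibly with crossings, in which all cells are standard and the floor lies in row~$0$. In a layout, every cell lies in the row specified above, and the block of snake $i$ has width $2Ma_i+1$. Up to translation, only the widths of the sliders are free. If cells intersect only in common vertices and edges, then the layout is planar and has the given embedding.

\subsection{Correctness}

\begin{lemma}\label{lem:complete}
If $I$ has a packing, then $G$ has a \std-drawing with the given embedding.
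\end{lemma}

\begin{proof}
Let $A_1,\dots,A_m$ be a packing. We fill the bins $r=1,\dots,m$ with bars from left to right, using two passes per bin.
\begin{enumerate}
\item For $i\in A_r\cup\dots\cup A_m$ in increasing order, place bar $2r-1$ of snake $i$. If $i\in A_r$, place all remaining bars of snake $i$ directly afterwards.
\item For $i\in A_{r+1}\cup\dots\cup A_m$ in decreasing order, place bar $2r$ of snake $i$.
\end{enumerate}
Before each bar, we leave a gap of width $2$ if the link entering it is a slider, and of width $1$ otherwise. Every bar with number greater than $2m$ directly follows its predecessor. So the square links have width $1$, the sliders have width at least $2$, and we obtain a layout. A bin receives at most $2mn$ bars entered by sliders and at most $MB$ others. With their gaps, they take up a width of at most $6mn+2MB<W$. Hence the ranges of all bars, including those of the frame, are disjoint.

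The snakes stay clear of the floor. Links of different snakes lie in different even rows, and links of the same snake have disjoint ranges. It remains to check the bars that lie between the two ends of a link.

When we place a bar of snake $i$, in either pass, every unfinished snake $j<i$ has most recently placed its bar $2r-1$. Its current link is thus low and lies in row $2j\le 2i-2$, strictly below the new bar. Every unfinished snake $j>i$ has most recently placed its bar $2r-2$ or $2r$. Its current link is high and lies in row $2j+2n\ge 2i+2n+2$, strictly above the new bar. At the end of a bin, all current links are high and pass above the post. No link reaches the right wall, since all snakes are finished by then.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has a \std-drawing, with any embedding, then $I$ has a packing.
\end{lemma}

\begin{proof}
The first floor square is drawn as an axis-parallel square, as in the proof of Lemma~\ref{lem:cell}. We make it standard by scaling the drawing and, if necessary, reflecting it in the line $x=y$. Every other cell can be reached from it through glued sides, entering each slider from the left. By Lemma~\ref{lem:cell}, all cells are standard, so after a translation the drawing is a layout.

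Two vertex-disjoint cells in the same row have disjoint ranges, as otherwise their upper boundaries would meet. We use this twice. First, the right wall has a square in every row that a snake uses. The range of a snake is an interval that starts at the left wall and avoids the range of the right wall. So all blocks lie between the walls. Second, every bar has a square in row $2n$. So the ranges of all bars are pairwise disjoint closed intervals of length~$1$.

The gaps between consecutive bars of a block have length exactly $1$, so no other bar fits into them. Hence the range of a block avoids the range of every bar outside the block. It follows that each block lies within one bin. Since blocks begin and end with bars, it also follows that their ranges are pairwise disjoint. Let $A_r$ be the set of items whose blocks lie in bin~$r$. Then
\[ \sum_{i\in A_r}(2Ma_i+1)\le W=2M(B+1), \]
which implies $\sum_{i\in A_r}a_i\le B$.
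\end{proof}

\begin{theorem}\label{thm:three}
The digraph $G$ is upward outerplane and encodes $I$ with three slopes. Consequently, it is NP-hard to decide whether an upward outerplanar digraph with in- and outdegrees at most $3$ has an upward planar $3$-slope drawing. This holds in both embedding scenarios, for every set of three slopes, and whether or not the drawing is required to be outerplanar.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:complete} and~\ref{lem:sound} give (E1) and (E2). We still have to see that the embedding of $G$ is upward even if $I$ has no packing. Run the procedure of Lemma~\ref{lem:complete} with all items in $A_1$, and make room for them by stretching one floor square of the first bin horizontally. The result is a planar drawing with the given embedding. After a counterclockwise rotation by $45^\circ$, all its edges point upward.
\end{proof}

\section{Planar Digraphs and \texorpdfstring{$k\ge4$}{k at least 4}}\label{sec:more}

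We now attach gadgets to $G$ that use up all but three slopes.

\subsection{Plugs}

A \textbf{$k$-plug} at a vertex $v$ has $k$ new vertices $w,u_1,\dots,u_{k-1}$. Its edges are the \emph{stem} $vw$, the directed path $u_1u_2\cdots u_{k-1}$, and the edges $u_1w,\dots,u_{k-1}w$. A \emph{right} plug is embedded as in Figure~\ref{fig:plug}, and its stem is the rightmost outgoing edge of $v$. A \emph{left} plug is embedded as the mirror image.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.2]
\node[vtx,label=left:$v$] (v) at (0,0) {};
\node[vtx,label=above:$w$] (w) at (3,0) {};
\node[vtx,label=below:$u_1$] (u1) at (2,-1) {};
\node[vtx,label=below:$u_2$] (u2) at (3,-1) {};
\node[vtx,label=below:$u_3$] (u3) at (4,-1) {};
\foreach \ua/\ub in {v/w,u1/u2,u2/u3,u1/w,u2/w,u3/w} {\draw[arc] (\ua) -- (\ub);}
\end{tikzpicture}
\caption{A right $4$-plug, drawn with the slopes $\rightarrow$, $\nearrow$, $\uparrow$, and $\nwarrow$.}
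\label{fig:plug}
\end{figure}

\begin{lemma}\label{lem:plug}
Let $S$ be a set of $k$ slopes.
\begin{itemize}
\item[(a)] In every $S$-drawing, the stem of a $k$-plug has an extreme slope.
\item[(b)] An $S$-drawing in which no edge leaves $v$ with slope $1$ can be extended by a right $k$-plug at $v$ whose stem has slope $1$. The same holds for slope $k$ and a left $k$-plug.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $j\le k-2$, the edge $u_jw$ is the long edge of the triangle $u_ju_{j+1}w$. By Observation~\ref{obs:basic}, these $k-2$ edges take all non-extreme slopes at $w$.

(b) Draw the stem with slope $1$, so short that it meets the drawing only in $v$. Take a line with direction $d_1$ that passes below $w$. Put $u_j$ at the point of this line from which $w$ is seen in direction $d_{j+1}$. Then the path $u_1\cdots u_{k-1}$ runs along the line in direction $d_1$. If the line is close enough to $w$, no crossing arises. The second statement is symmetric.
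\end{proof}

The construction in (b) applies to any upward planar drawing if we choose $d_1$ and $d_k$ flatter than all its edges. So attaching plugs to an upward plane digraph yields an upward plane digraph.

\subsection{Four Slopes}

Let $G_4$ arise from $G$ by attaching a right $4$-plug to every vertex, and also a left $4$-plug to every vertex that has no outgoing vertical edge.

\begin{lemma}\label{lem:four}
The digraph $G_4$ encodes $I$ with four slopes.
\end{lemma}

\begin{proof}
For (E1), draw the horizontal, diagonal, and vertical edges of $G$ with slopes $2$, $3$, and $4$, respectively, and add the plugs by Lemma~\ref{lem:plug}(b). For (E2), consider any $4$-slope drawing of $G_4$. By Theorem~\ref{thm:three}, it suffices to show that $G$ uses only three slopes in it.

The diagonal edges are long edges, so they are not extreme. Suppose that some horizontal edge is extreme. Fix any layout of $G$ for reference, and choose such an edge whose tail $v$ maximizes $y-x$ in this layout. This edge and the stem of the right plug take both extreme slopes at $v$. Hence $v$ has no left plug, so it has an outgoing vertical edge $e$, and $e$ is not extreme. The edge $e$ lies in a triangle of some cell. This triangle has three distinct slopes, so one of its edges is extreme, and it can only be the horizontal one. But in the layout, the tail of that edge lies directly above $v$ or directly to the left of $v$. This contradicts the choice of~$v$.

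Thus all horizontal and diagonal edges have slope $2$ or $3$. By Observation~\ref{obs:basic}, the horizontal, diagonal, and vertical edge of each triangle follow the slope pattern $(2,3,4)$ or $(3,2,1)$. Triangles that share an edge have the same pattern. So do the two triangles of a slider. Indeed, the paths $st't$ and $ss't$ use only slopes $2$ and $3$, and they differ in their first slopes and in their last slopes. They cannot both be straight, as they have the same ends. So both bend, and $st'$ and $s't$ have the same slope. Hence all triangles of $G$ have the same pattern, and all vertical edges have the same slope.
\end{proof}

\subsection{Five and More Slopes}

Let $G_3=G$. For $k\ge5$, let $G_k$ arise from $G_{k-2}$ by attaching a left and a right $k$-plug to every vertex.

\begin{theorem}\label{thm:all}
For every fixed $k\ge3$, it is NP-hard to decide whether an upward planar digraph with in- and outdegrees at most $k$ has an upward planar $k$-slope drawing. This holds for every set of $k$ slopes, and also if the slopes may be chosen. It holds in the fixed embedding scenario, and in the variable embedding scenario even if some upward planar embedding is supplied.
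\end{theorem}

\begin{proof}
We show by induction that $G_k$ encodes $I$ with $k$ slopes. The cases $k=3$ and $k=4$ are Theorem~\ref{thm:three} and Lemma~\ref{lem:four}, so let $k\ge5$. For (E1), draw $G_{k-2}$ with the slopes $2,\dots,k-1$, and add the plugs by Lemma~\ref{lem:plug}(b). For (E2), consider any $k$-slope drawing of $G_k$. By Lemma~\ref{lem:plug}(a), the two new stems at each vertex of $G_{k-2}$ take both extreme slopes. Every edge of $G_{k-2}$ shares its tail with two such stems. So $G_{k-2}$ is drawn with the slopes $2,\dots,k-1$, and $I$ has a packing.

The in- and outdegrees of $G_k$ are at most $k$. Each step multiplies the number of vertices by at most $2k+1$. For fixed $k$, we can therefore construct $G_k$ and its upward planar embedding in polynomial time.
\end{proof}

\section{Concluding Remarks}

We have shown that upward planar $k$-slope drawability is NP-hard for every fixed $k\ge3$ in both embedding scenarios. We did not try to optimize the dependence of the size of $G_k$ on $k$, which is exponential. Nor does our proof cover the restriction to outerpaths of Geis and Zink~\cite{GZ24}, since the weak dual of $G$ branches.

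The underlying undirected graph of $G_k$ is outerplanar for every $k$, because each plug is outerplanar and is attached at a single vertex. For $k\ge4$, however, our drawings place some plugs in inner faces. The question from~\cite{KZ23} whether the problem stays NP-hard for upward \emph{outerplanar} drawings with four or more slopes is therefore not settled by our construction.

\end{document}
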